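\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gs}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Commutative currents and lisse vertex algebras]
{Commutative currents, semi-infinite monomials and lisse vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo and Miwa asked which relations on a commutative current lead to
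a semi-infinite construction, as $e(z)^{k+1}=0$ does for
$\widehat{\mathfrak{sl}}_2$. We treat all coordinate independent systems of
relations with a clustering property. The semi-infinite limit is always a
vertex algebra, and its irreducible modules have bases of semi-infinite
monomials. We give a necessary and sufficient condition on the relations for
this vertex algebra to be lisse. Conversely, every lisse vertex operator
algebra generated by primary fields arises from finitely many relations after
a lattice boson is adjoined. For every Virasoro minimal series $M(p,p')$ with
$3\le p<p'$ one current is enough. On a curve of any genus, we identify the
conformal blocks with a space of symmetric sections cut out by the relations.
\end{abstract}

\maketitle

\section{Introduction}

On an integrable $\widehat{\mathfrak{sl}}_2$-module of level $k$, the current
$e(z)$ is commutative and satisfies $e(z)^{k+1}=0$. Feigin and Stoyanovsky
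showed that this one relation determines the theory. The modes of $e(z)$ and a
shift operator $D$ generate each irreducible module, and provide it with a
basis of semi-infinite monomials \cite{FS1}. On a curve, conformal blocks are
realized by symmetric polydifferentials which vanish when $k+1$ arguments meet
\cite{FS2}.

Feigin, Jimbo and Miwa \cite{FJM} asked which other relations behave in this
way. They found one new family. The $(2,1)$ field of the minimal series
$M(3,p)$, multiplied by a bosonic vertex operator, is a commutative current
$a(z)$ with cubic relations. They left open the other minimal series, as well
as the system
\begin{equation}\label{hard}
a(z)^3=0,\qquad a(z)(\partial a(z))^2=0,\qquad
a(z)\,\partial a(z)\,\partial^2a(z)=0.
\end{equation}
A further family, attached to $W$-algebras, was proposed in \cite{FJMM}.

The same question arises for the fractional quantum Hall effect. There the
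relations are contact interactions, and the functions satisfying them are the
states of zero energy. Since \cite{MR} one expects these states to be governed
by a conformal field theory. Wen and Wang \cite{WW} organized them by their
orders of vanishing, and this was related to vertex algebras in \cite{LWWW}.
Jackson, Read and Simon \cite{JRS} proved the correspondence in genus zero for
$M(3,p)$ and for an $N=1$ superconformal model. Klevtsov and Zvonkine
\cite{KZ} treated Laughlin states in all genera.

Here we study the question in general. The feature of
$\widehat{\mathfrak{sl}}_2$ that we keep is the existence of a
\emph{cluster} $s(z)=e(z)^k$, whose product with $e(w)$ vanishes to a
prescribed order at $z=w$. We prove the following.
\begin{enumerate}
\item Every coordinate independent system of relations with a cluster defines
a vertex algebra $V$. The irreducible representations of the relations in
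which $s(z)\ne0$ are the irreducible $V$-modules, and all of them have bases
of semi-infinite monomials.
\item $V$ is lisse if and only if the relations satisfy a condition which
involves finitely many monomials.
\item Every lisse vertex operator algebra (VOA) which contains a rank one
lattice algebra and is generated over it by primary fields comes from finitely
many relations.
\item On a curve of any genus, the sections satisfying these relations are the
conformal blocks. For a rational VOA they are therefore counted by the
Verlinde formula.
\end{enumerate}
In particular we obtain a finitely presented commutative current for each
minimal series $M(p,p')$ with $3\le p<p'$. The system \eqref{hard} fails the
condition in (ii).

The general theory is less explicit than \cite{FJM} in two respects. We do not
list the relations or the admissible monomials, and we do not obtain a
fermionic character formula. Also, (iv) holds as stated for a suitable choice
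of currents. If the currents are prescribed, it holds modulo an explicit
subspace, which we cannot always show to be zero.

Section 2 contains the definitions and the statements. The vertex algebra and
its modules are constructed in section 3. In section 4 we filter $V$ in the
manner of \cite{FS1,FJM} and prove (ii) and (iii). Curves are treated in
section 5, and examples in section 6.

\section{Relations and Main Results}

\subsection{Notation}
Consider commuting currents $a^i(z)=\sum_ja^i_jz^j$ ($1\le i\le q$). Fix
integers $r_i\ge1$ and $\Delta_i$, and give $a^i_j$ the \emph{charge} $r_i$
and the \emph{degree} $j+\Delta_i$. Let $A=\C[a^i_j\mid j\ge0]$. A single
subscript, as in $A_n$, refers to the charge. For $\xi\in A$, let $\xi(z)$ be
obtained by replacing $a^i_j$ with $\partial^ja^i(z)/j!$. The ring $A$ has
derivations $h_m$ ($m\ge0$) and $l_m$ ($m\ge-1$), given by
\[
h_m\,a^i(z)=r_iz^ma^i(z),\qquad
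l_m\,a^i(z)=z^m\bigl(z\partial+(m+1)\Delta_i\bigr)a^i(z).
\]
We write $\partial$ for $l_{-1}$. Fix a polynomial $s$ in
$a^1_0,\dots,a^q_0$ of degree $0$ and of even charge $R>0$. We call it the
cluster, and denote by $\gs\subset A$ the ideal generated by
$s,\partial s,\partial^2s,\dots$.

A \emph{system of relations} is a bigraded ideal $\ga\subset A$ such that
\begin{itemize}
\item[(R1)] $\ga$ is stable under all $h_m$ and $l_m$,
\item[(R2)] $s\,a^i_j\in\ga$ for $0\le j<r_i$.
\end{itemize}
For $m>0$ the derivations are locally nilpotent. So (R1) says that the
equations $\xi(z)=0$ ($\xi\in\ga$) are preserved by changes of coordinate and
by substitutions $a^i(z)\mapsto f(z)^{r_i}a^i(z)$ with $f$ invertible. A
system is \emph{finitely generated} if it is so as a differential ideal. Any
finite subset of a system lies in a finitely generated subsystem.

The basic case is that of one current, with $r_1=r$, $\Delta_1=0$, $s=a_0^k$
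and $R=kr$. For $\widehat{\mathfrak{sl}}_2$ one has $r=2$. In \cite{FJM} one
has $k=2$ and $r=p-2$.

\subsection{Semi-infinite limit}
Set $W=A/\ga$. Let $\tau$ be the endomorphism $a^i_j\mapsto a^i_{j+r_i}$ of
$A$, and put $\iota(P)=s\,\tau(P)$. By (R2),
\begin{equation}\label{iota}
\iota\bigl(a^i(z)P\bigr)\equiv z^{-r_i}a^i(z)\,\iota(P)\mod\ga .
\end{equation}
By (R1) the series $z^{-r_i}a^i(z)$ satisfy the relations. Hence
$\iota(\ga)\subset\ga$, and we can define
\[
V=V(\ga)=\varinjlim\,\bigl(W\xrightarrow{\ \iota\ }W
\xrightarrow{\ \iota\ }W\longrightarrow\cdots\bigr).
\]
This space may be zero. We write $D^{-N}P$ for the class of $P$ in the $N$-th
copy of $W$ ($N\ge0$), and $\one$ for the class of $1$ in the zeroth copy.
Then $V$ is a module over the algebra $\cA$ generated by commuting elements
$a^i_j$ ($j\in\Z$) and by $D^{\pm1}$, with
\begin{equation}\label{Da}
Da^i(z)D^{-1}=z^{-r_i}a^i(z).
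\end{equation}
It is graded by charge $n$ and degree $d$, and $DV_{n,d}=V_{n+R,d+n}$.

A \emph{representation} of $\ga$ is a bigraded $\cA$-module
$M=\bigoplus_{n,d\in\Z}M_{n,d}$ with the following properties. Each $M_{n,d}$
is finite dimensional, and vanishes for fixed $n$ and $d\ll0$. We have
$DM_{n,d}=M_{n+R,d+n}$. Finally $\xi(z)=0$ on $M$ for all $\xi\in\ga$. We
call $M$ irreducible if it is so as a bigraded $\cA$-module.

Let $\mu$ be a monomial of charge $R$ in the $a^i_j$, and put
$\mu_N=D^{-N}\mu D^N$. If vectors $u_N\in M$ satisfy $u_{N-1}=\mu_Nu_N$, we
regard $Pu_N$, for a monomial $P$, as the \emph{semi-infinite monomial}
$P\mu_{N+1}\mu_{N+2}\cdots$.

\subsection{Correlation functions}\label{sec:corr}
Let $C$ be a smooth connected projective curve of genus $g$, with canonical
bundle $\Omega$. Fix a point $o\in C$ and a line bundle $\cL$ of degree $g-1$,
and set $\cL_N=\cL(No)$. Consider families $\Psi$ of sections
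\[
\br{a^{i_1}(x_1)\cdots a^{i_t}(x_t)}_\Psi\in
\bigotimes_{\nu=1}^tH^0\bigl(C,\cL_N^{r_{i_\nu}}\otimes
\Omega^{\Delta_{i_\nu}}\bigr),\qquad \sum_\nu r_{i_\nu}=NR,
\]
which do not depend on the order of the factors. Let $Z_N$ be the space of
families such that $\br{\xi(z)a^{i_1}(x_1)a^{i_2}(x_2)\cdots}_\Psi=0$ for all
$\xi\in\ga$. By (R1) this condition is independent of the local coordinate and
of the trivialization. For the relation $a(z)^{k+1}=0$, it says that a
symmetric section in $Nk$ variables vanishes when $k+1$ of them coincide.

Fix a coordinate $z$ and a trivialization of $\cL$ at $o$. Let $\cB$ be the
space of linear forms $\phi$ on $V$, supported in charge $0$, such that every
series $\phi(a^i(z)v)$ ($v\in V$) extends to a section of
$\cL^{r_i}\otimes\Omega^{\Delta_i}$ on $C\setminus o$.

\subsection{Main results}
Let $V_R$ be the VOA of the lattice $\Z\alpha$, $(\alpha,\alpha)=R$, with
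Heisenberg field $h(z)=\sum h_mz^{-m-1}$. A bigraded module over a vertex
algebra is understood to have the finiteness properties of a representation,
with the charge given by $h_0$.

\begin{thm}\label{thm1}
For any system $\ga$, the space $V(\ga)$ is a vertex algebra. There is a
homomorphism $V_R\to V(\ga)$ with $e^\alpha\mapsto s$, and $V(\ga)$ is
generated by its image and the $a^i$. Up to rescaling $D$, the irreducible
representations of $\ga$ with $s(z)\ne0$ are exactly the irreducible bigraded
$V(\ga)$-modules. Each of them has a basis of semi-infinite monomials.
\end{thm}

A graded vertex algebra $V$ is \emph{lisse} if its degrees are bounded below
and $C_2(V)=\operatorname{span}\{u_{(-2)}v\}$ has finite codimension. We call
a monomial $a^{i_1}_{j_1}\cdots a^{i_b}_{j_b}\in A$ \emph{dense} if
\[
j_1+\dots+j_b\le\frac1R\sum_{\nu<\nu'}r_{i_\nu}r_{i_{\nu'}}.
\]
For $m\ge0$ consider the following condition on $\ga$.
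\begin{itemize}
\item[$(F_m)$] There is $b\ge2$ such that $\iota^m(P)\in\ga+\gs^{m+1}$ for
every dense monomial $P$ with $b$ factors.
\end{itemize}
For given $m$ and $b$ this is a finite question in linear algebra.

\begin{thm}\label{thm2}
$V(\ga)$ is lisse if and only if $(F_m)$ holds for some $m$. In this case
$\ga$ has finitely many irreducible representations with $s(z)\neq0$, up to
rescaling $D$ and shifting the degree.
\end{thm}

For the converse, start from a vertex algebra $V$ such that
\begin{itemize}
\item[(V)] $V$ has a conformal vector $\omega$, the operator $L_0$ is
diagonalizable and bounded below, and $\dim V/C_2(V)<\infty$. Moreover
$V\supset V_R$, the vectors $e^{\pm\alpha}$ are primary of weight $R/2$, and
$L_0-h_0/2$ has integer eigenvalues.
\end{itemize}
Here a \emph{primary} vector is an eigenvector of $L_0$ and $h_0$ which is
killed by $L_m$ and $h_m$ for $m>0$. We take $h_0$ as the charge and
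$L_0-h_0/2$ as the degree. For example, (V) holds for $U\otimes V_2$ whenever
$U$ is a lisse VOA.

\begin{thm}\label{thm3}
Let $V$ satisfy {\rm(V)}.
\begin{enumerate}
\item Let $a^1,\dots,a^q$ be primary vectors of positive charge whose fields
commute. Suppose that $e^\alpha$ is a polynomial $s$ in them, and that they
generate $V$ together with $V_R$. Then $V=V(\ga)$ for a finitely generated
system $\ga$.
\item If $V$ is generated by $V_R$ and primary vectors, then such $a^i$ exist,
and one can arrange that $\ga$ satisfies $(F_0)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm4}
Suppose that $\ga$ satisfies $(F_m)$, and let $N$ be large.
\begin{enumerate}
\item If $m=0$, then $Z_N\simeq\cB$. If $m>0$, then $Z_N/Z_N'\simeq\cB$, where
$Z'_N$ consists of the $\Psi$ with
$\br{s(y_1)\cdots s(y_{m+2g})a^{i_1}(x_1)\cdots}_\Psi=0$.
\item Suppose that $\ga$ is as in Theorem \ref{thm3}, that $L_0$ has integer
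eigenvalues, and that $\cL^2=\Omega$. Then $\cB$ is the space of conformal
blocks of $V$ on $C$.
\end{enumerate}
\end{thm}

A VOA is \emph{strongly rational} if it is simple, self-contragredient, of CFT
type, rational and lisse. Its conformal blocks in genus $g$ then form a space
of dimension $\sum_iS_{0i}^{2-2g}$, where $i$ runs over the irreducible
modules and $S$ is the modular matrix \cite{DGT,Hu}. For $V_R$ this number is
$R^g$. Applying Theorems \ref{thm3} and \ref{thm4} to $U\otimes V_2$ we obtain

\begin{cor}
Let $U$ be a strongly rational VOA generated by primary vectors. There is a
finitely generated system of relations such that, on every curve, for
$\cL^2=\Omega$ and large $N$,
\[
\dim Z_N=2^g\sum_iS_{0i}(U)^{2-2g}.
\]
\end{cor}

\section{Construction of the Vertex Algebra}

\subsection{Bosonization of the cluster}
We use the following description of $V_R$-modules \cite{DLM}. Such a module is
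a space with operators $h_m$ and an invertible operator $D$, where
\[
[h_m,h_n]=Rm\delta_{m+n,0},\qquad [h_m,D]=R\delta_{m,0}D.
\]
The operator $h_0$ is diagonalizable with integer eigenvalues, and each vector
is killed by almost all monomials in $h_1,h_2,\dots$. The fields of
$e^{\alpha}$ and $e^{-\alpha}$ are
\begin{equation}\label{boson}
\begin{aligned}
s(z)&=E^-(z)E^+(z)D(-z)^{h_0},\\
s^*(z)&=E^-(z)^{-1}E^+(z)^{-1}D^{-1}(-z)^{-h_0},
\end{aligned}
\end{equation}
where $E^\pm(z)=\exp\bigl(\mp\sum_{m>0}h_{\pm m}z^{\mp m}/m\bigr)$. Every
module is a direct sum of irreducible ones. For a vector $u$ of charge $n$,
\begin{multline}\label{many}
s(y_1)\cdots s(y_N)u\\
=\pm\prod_{\nu<\nu'}(y_\nu-y_{\nu'})^R\prod_\nu y_\nu^n\,
\prod_\nu E^-(y_\nu)\prod_\nu E^+(y_\nu)\,D^Nu .
\end{multline}

For $\widehat{\mathfrak{sl}}_2$, the fact that $e(z)^k$ has the form
\eqref{boson} goes back to Lepowsky and Primc \cite{LP}. We read this formula
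backwards, as a definition of $E^-(z)$. The aim is to obtain the relation
\begin{equation}\label{ha}
[h_m,a^i(z)]=r_iz^ma^i(z).
\end{equation}

\begin{lem}\label{lem:boson}
Let $M=\cA v$ be an $\cA$-module graded by charge, on which the $a^i(z)$ are
fields satisfying $\ga$. Suppose that $v$ has charge $c$ and that
$s(z)v=(-z)^c(Dv+O(z))$. Suppose also that there are operators $h_m$ $(m>0)$
which kill $v$, commute with $D$ and satisfy \eqref{ha}. Then $M$ is a
$V_R$-module with the given $s(z)$ and $D$, and \eqref{ha} holds for all
$m\in\Z$.
\end{lem}
\begin{proof}
Let $h_0$ be the charge. The $h_m$ with $m>0$ commute, and almost all
monomials in them kill a given vector, because they lower the indices of the
$a^i_j$. Put
\[
X(z)=(-z)^{-h_0}D^{-1}E^+(z)^{-1},\qquad E^-(z)=s(z)X(z).
\]
Then $X(z)u$ is a Laurent polynomial for each $u\in M$. Since $R$ is even,
$E^-(z)$ commutes with $D$.

Write $a=a^i$ and $r=r_i$. We have $X(z)a(w)=w^r(w-z)^{-r}a(w)X(z)$, expanded
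in powers of $w/z$. By (R2),
\[
s(z)a(w)X(z)u=(w-z)^rB,\qquad B\in M[[z,w]][z^{-1},w^{-1}].
\]
Thus $E^-(z)a(w)u=w^rB$ and $a(w)E^-(z)u=(w-z)^rB$. It follows that
\begin{equation}\label{Ea}
E^-(z)a(w)=(1-z/w)^{-r}a(w)E^-(z),
\end{equation}
now expanded in powers of $z/w$. Hence the vectors $u$ with
$E^-(z)u=u+O(z)$ form an $\cA$-submodule. It contains $Dv$, so it is $M$.

From $E^+(w)s(z)=(1-z/w)^Rs(z)E^+(w)$ we get
\begin{equation}\label{EE}
E^+(w)E^-(z)=(1-z/w)^RE^-(z)E^+(w).
\end{equation}
By \eqref{Ea} we have $E^-(z)s(w)=(1-z/w)^{-R}s(w)E^-(z)$. Together with
\eqref{EE}, this shows that $E^-(z)$ commutes with $E^-(w)$. Define $h_{-m}$
by taking the logarithm of $E^-(z)$. Then \eqref{EE} gives the Heisenberg
relations, and \eqref{Ea} gives \eqref{ha}.
\end{proof}

\begin{lem}\label{lem:local}
On a $V_R$-module, let $a^i(z)$ be a field which commutes with $s(w)$ and
satisfies \eqref{ha}. Then \eqref{Da} holds, $s(z)a^i(w)$ is divisible by
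$(w-z)^{r_i}$, and $s^*(z)$ is local with respect to $a^i(w)$.
\end{lem}
\begin{proof}
We drop the index $i$. By \eqref{boson} and \eqref{ha},
\begin{align*}
s(z)a(w)&=(w-z)^r\,E^-(z)\,Da(w)D^{-1}\,E^+(z)D(-z)^{h_0},\\
a(w)s(z)&=(w-z)^r\,E^-(z)\,w^{-r}a(w)\,E^+(z)D(-z)^{h_0}.
\end{align*}
This proves the first two statements. It follows in the same way that
$s^*(z)a(w)$ and $a(w)s^*(z)$ are the two expansions of
\[
w^r(w-z)^{-r}E^-(z)^{-1}a(w)E^+(z)^{-1}D^{-1}(-z)^{-h_0}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:univ}
$V(\ga)$ is a vertex algebra generated by the fields $a^i(z)$ and $s^*(z)$.
Let $V'$ be a vertex algebra with a homomorphism $V_R\to V'$ and with elements
$a^i$ whose fields commute and satisfy $\ga$, \eqref{ha} and $s=e^\alpha$.
Then $\sigma(D^{-N}P)=D^{-N}P\one$ defines a homomorphism
$\sigma:V(\ga)\to V'$.
\end{prop}
\begin{proof}
By \eqref{iota}, the derivations $h_m$ ($m>0$) of $W$ commute with $\iota$. So
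they act on $V=V(\ga)$, and Lemma \ref{lem:boson} applies with $v=\one$. This
defines $s^*(z)$ on $V$. The modes of $a^i$ and $s^*$ generate $V$ from
$\one$.

By Lemma \ref{lem:local} we have $DP\one=\iota(P)\one$ in $V'$, so $\sigma$ is
a well defined linear map. It commutes with $a^i(z)$, $D$ and $h_m$ ($m\ge0$).
By \eqref{boson} it commutes with $E^-(z)$, and hence with $s^*(z)$.

It remains to construct the vertex algebra structure. The fields $a^i(z)$ and
$s^*(z)$ on $V$ are mutually local, so they generate a vertex algebra $V'$ of
fields \cite{Li1}. It is of the kind just considered. The series $a^i(z)\one$
and $s^*(z)\one$ are regular at $z=0$. Therefore $Y(z)\one$ is regular for all
$Y\in V'$, and the map $\pi(Y)=Y(z)\one|_{z=0}$ commutes with the modes of
$a^i$ and $s^*$. These modes generate both $V$ and $V'$ from the vacuum. Hence
$\pi$ and $\sigma$ are inverse to each other.
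\end{proof}

\subsection{Irreducible representations}
Let $M$ be an irreducible representation of $\ga$ with $s(z)=\sum s_jz^j\ne0$.
We show that it is a $V(\ga)$-module.

Choose $c$ with $M_c\ne0$, and let $T$ be the component of lowest degree in
$M_c$. Since $DT$ is the lowest component of $M_{c+R}$, we have $s_jT=0$ for
$j<c$, and $D^{-1}s_c$ acts on $T$. Take an eigenvector $v\in T$, and write
$s_cv=(-1)^c\lambda Dv$. Let $u^*\ne0$ be a linear form on $T$, extended by
zero to $M$. By irreducibility, a homogeneous vector $w$ with
$\br{u^*,\cA w}=0$ is zero.

For currents of total charge $NR$, consider the Laurent polynomial
\[
\Phi=\br{u^*,D^{-N-1}s(z)a^{i_1}(x_1)\cdots a^{i_t}(x_t)v}.
\]
Applying $s(z)$ first, we see that the exponents of $z$ are at least $c$. They
are at most $c+NR$, since this is the difference between the lowest degrees of
$M_{c+(N+1)R}$ and $M_{c+NR}$. By (R2), $\Phi$ is divisible by
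$\prod(x_\nu-z)^{r_{i_\nu}}$, which has degree $NR$ in $z$. So $\Phi$ is
determined by the coefficient of $z^c$:
\begin{equation}\label{key}
\Phi=\lambda(-z)^c\prod_\nu(x_\nu-z)^{r_{i_\nu}}\,
\br{u^*,D^{-N}a^{i_1}(x_1)\cdots a^{i_t}(x_t)v}.
\end{equation}
If $\lambda=0$, this gives $s(z)v=0$, and then $s(z)=0$ on $M=\cA v$. Hence
$\lambda\ne0$, and we rescale $D$ so that $\lambda=1$.

Let $h_m$ ($m>0$) be the derivation of $\cA$ which kills $D$ and multiplies
$a^i(z)$ by $r_iz^m$. Let $\theta=\exp(-\sum_{m>0}h_mz^{-m}/m)$, an
automorphism of $\cA[[z^{-1}]]$. Formula \eqref{key} says that
\[
\br{u^*,\theta(P)v}=(-z)^{-c}\br{u^*,D^{-1}s(z)Pv}\qquad(P\in\cA).
\]
If $Pv=0$, then $\br{u^*,\theta(Q)\theta(P)v}=0$ for all $Q\in\cA[[z^{-1}]]$,
and so $\theta(P)v=0$. Taking the logarithm, we find that the $h_m$ preserve
the annihilator of $v$. They therefore act on $M$. By Lemmas \ref{lem:boson}
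and \ref{lem:local}, the fields $a^i(z)$ and $s^*(z)$ on $M$ generate a vertex
algebra to which Proposition \ref{prop:univ} applies. Thus $M$ is a
$V(\ga)$-module. It is irreducible, because submodules are stable under
$D^{\pm1}$.

Conversely, by Lemma \ref{lem:local} a nonzero bigraded $V(\ga)$-module is a
representation of $\ga$ with $s(z)\neq0$. Let $M'$ be a subrepresentation, and
let $u\in M'$ be homogeneous. By \eqref{many}, $M'$ contains the coefficients
of $\prod_{\nu=1}^NE^-(y_\nu)\prod_{\nu=1}^NE^+(y_\nu)u$. A given homogeneous
component of this series is a polynomial, independent of $N$, in the power
sums $\sum_\nu y_\nu^m$ ($m\ne0$). For large $N$, the power sums which occur
are algebraically independent. Hence $h_mu\in M'$ for all $m$, and $M'$ is a
submodule. So the two notions of irreducibility agree.

\subsection{Monomial basis}
Let $M$ and $T$ be as above. By \eqref{boson}, $D^{-1}s_c=\pm1$ on $T$. On $T$
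the operator $s_c$ is a finite linear combination of monomials. For one of
them, say $\mu$, the trace of $D^{-1}\mu$ on $T$ is nonzero. So
$\mu u=\gamma Du$ for some $u\in T\setminus0$ and $\gamma\ne0$.

The vectors $u_N=(\gamma D)^{-N}u$ satisfy $u_{N-1}=\mu_Nu_N$. The spaces
$\C[a^i_j\mid j\in\Z]\,u_N$ increase with $N$, and their union is stable under
$D^{\pm1}$. Hence the semi-infinite monomials span $M$, and a basis can be
chosen among them. This finishes the proof of Theorem \ref{thm1}.

For the vacuum module of one current, the choice can be made by excluding a
translation invariant set of patterns, as in \cite{FS1,FJM}. Write monomials
as $a_{j_1}\cdots a_{j_t}$ with $j_1\le\dots\le j_t$, and order them
lexicographically. Call a monomial \emph{admissible} if it is not congruent
modulo $\ga$ to a combination of smaller ones.

\begin{prop}
Let $q=1$ and $s=a_0^k$, and suppose that $\iota$ is injective on $W$. Then
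admissibility is inherited by divisors and is invariant under translation of
the indices. The products $P\,a_{-(N+1)r}^ka_{-(N+2)r}^k\cdots$ all of whose
finite divisors are translates of admissible monomials form a basis of
$V(\ga)$.
\end{prop}
\begin{proof}
The order is compatible with multiplication, which gives the first statement.
Under $\phi\mapsto\phi(a(x_1)\cdots a(x_t))$, the graded dual of $W_{tr}$ is a
translation invariant ideal $I_t$ in the ring of symmetric polynomials. The
admissible monomials correspond to the smallest monomials of the elements of
$I_t$. The associated primes of $I_t$ are translation invariant, so they do
not contain $x_1\cdots x_t$. Thus $f\in I_t$ if and only if
$x_1\cdots x_tf\in I_t$, which gives the second statement. The transpose of
$\iota$ sends $f$ to $f(0,\dots,0,x_1,\dots,x_t)/\prod x_\nu^r$, and it is
surjective. So $\iota$ preserves admissibility, and we pass to the limit.
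\end{proof}

\section{Gordon Type Filtration}

\subsection{Counting zeros}
Let variables $x_1,\dots,x_t$ carry charges
$\rho_\nu\in\{r_1,\dots,r_q\}$, with sum $n$. For $B\subset\{1,\dots,t\}$ put
\[
\rho_B=\sum_{\nu\in B}\rho_\nu,\qquad
\kappa(B)=\frac1R\sum_{\nu,\nu'\in B,\ \nu<\nu'}\rho_\nu\rho_{\nu'}.
\]
The \emph{$B$-diagonal} is the locus where the $x_\nu$ ($\nu\in B$) coincide.
Fix $b\ge2$. A function or section is \emph{sparse} if it vanishes to order
greater than $\kappa(B)$ along the $B$-diagonal whenever $|B|=b$. The next
lemma uses leading coefficients along diagonals, in the spirit of \cite{WW}.

\begin{lem}\label{lem:zeros}
Given $g$ and $b$, there are $\varepsilon>0$ and $n_0$ with the following
property. Let $n\ge n_0$, and let $\cN_1,\dots,\cN_t$ be line bundles on a
curve $C$ of genus $g$ with $\deg\cN_\nu\le(1+\varepsilon)\rho_\nu n/R$. Then
every sparse section of $\cN_1\boxtimes\dots\boxtimes\cN_t$ is zero.
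\end{lem}
\begin{proof}
Take a nonzero section, and let $S(B)$ be its order along the $B$-diagonal.
The conormal bundle of this diagonal is a sum of copies of $\Omega$. Choose a
nonzero component of the leading term, and fix the variables outside $B$ in
general position. We get a nonzero section of
$\Omega^{S(B)}\otimes\bigotimes_{\nu\in B}\cN_\nu$ on $C$. At the point
$x_\nu$ ($\nu\notin B$) it vanishes to order at least $S(B\cup\nu)-S(B)$.
Comparing the number of zeros with the degree, we find $\nu\notin B$ such that
\[
S(B\cup\nu)-S(B)\le\frac{\rho_\nu}{n-\rho_B}
\Bigl((1+\varepsilon)\frac{\rho_Bn}{R}+2gS(B)\Bigr).
\]
Start from a set with one element, for which $S=0$, and repeat this step $b-1$
times. We arrive at a set $B$ with $b$ elements and
$S(B)\le(1+\varepsilon)\kappa(B)+O(1/n)$. For a sparse section we have
$S(B)\ge\kappa(B)+1/R$. As $\kappa(B)$ is bounded, these inequalities are
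incompatible for small $\varepsilon$ and large $n$.
\end{proof}

\subsection{The filtration}
Let $\cH=\C[h_{-1},h_{-2},\dots]$, and let $\cH_{\le N}$ be its part of degree
at most $N$. In this section we write $W$ also for its image in $V=V(\ga)$.
Set
\[
V^{\le n}=\sum_{n'\le n}\ \sum_{N\in\Z}\cH D^NW_{n'}.
\]
This is the span of the vectors obtained from $\one$ by arbitrary modes of
$V_R$ and by modes of the $a^i$ of total charge at most $n$. Hence the
filtration is exhaustive, is stable under $\partial$, and is multiplicative
for all the products $u_{(j)}v$. It follows that the spaces
\[
\gb_n=\{P\in A_n\mid P\one\in V^{\le n-1}\}
\]
form a differential ideal $\gb\subset A$.

\begin{lem}\label{lem:clusters}
The span of the coefficients of $s(y_1)\cdots s(y_N)W_n$ in $V$ lies between
$\cH_{\le N}D^NW_n$ and $\cH D^NW_n$. An element $P\in A_n$ belongs to $\gb$
if and only if $\iota^m(P)\in\ga+\gs^{m+1}$ for some $m$, and this then holds
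for all larger $m$.
\end{lem}
\begin{proof}
The space $W_n$ is stable under the coefficients of $E^+(y)^{\pm1}$. So by
\eqref{many}, the span in question is that of the coefficients of
$\prod_\nu E^-(y_\nu)D^NW_n$. The first $N$ power sums of the $y_\nu$ are
algebraically independent, and the first statement follows.

By \eqref{iota} we have $\iota(\ga+\gs^j)\subset\ga+\gs^{j+1}$. If
$\iota^m(P)\in\ga+\gs^{m+1}$, then $D^mP\one\in V^{\le n-R}$, so $P\in\gb$.
Conversely, let $P\in\gb_n$. Then
$P\one\in\sum_{j\ge1}\cH_{\le m}D^jW_{n-jR}$ for some $m$. By the first
statement, $\iota^m(P)$ has the same image in $V$ as an element of
$\gs^{m+1}$. The two become equal in $A/\ga$ after applying a power of
$\iota$.
\end{proof}

Thus $(F_m)$ holds for some $m$ if and only if, for some $b$, the ideal $\gb$
contains all dense monomials with $b$ factors.

For a vector of charge $n$ and degree $d$, define the \emph{reduced degree}
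\[
e=d+\frac n2-\frac{n^2}{2R}.
\]
It is invariant under $D$. Put $\delta_i=e(a^i_0)$. A monomial
$P=a^{i_1}_{j_1}\cdots a^{i_b}_{j_b}$ is dense if and only if
\begin{equation}\label{dense}
e(P)\le\delta_{i_1}+\dots+\delta_{i_b}.
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}

\begin{prop}
If $(F_m)$ holds, then $V$ is lisse.
\end{prop}
\begin{proof}
Let $\phi$ be a linear form on $A_n/\gb_n$. Its correlation functions
$\phi(a^{i_1}(x_1)\cdots a^{i_t}(x_t))$ are sparse, since $\gb$ is a
differential ideal containing the dense monomials with $b$ factors.

We first bound the degree. By Lemma \ref{lem:zeros} for $g=0$, a nonzero
sparse polynomial with $n\ge n_0$ has degree greater than
$(1+\varepsilon)\rho_\nu n/R$ in some variable $x_\nu$. Its leading
coefficient in $x_\nu$ is again sparse. By induction, its total degree is at
least $(1+\varepsilon)(n^2-n_0^2)/2R$. Hence on $A_n/\gb_n$ we have
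$e\ge\varepsilon n^2/2R-O(n+1)$. The quotient $V^{\le n}/V^{\le n-1}$ is
spanned by the spaces $\cH D^N(A_n/\gb_n)$. So $e$ is bounded below on $V$,
and so is the degree.

Next we study $C_2=C_2(V)$. It is stable under $h_{-1}$. It contains
$h_{-j-1}V$ for $j\ge1$, and the images of the coefficients of positive powers
of $z$ in $a^i(z)$, $s(z)$ and $s^*(z)$. By \eqref{boson}, it therefore
contains all vectors of charge $c$ with $|c|>R$. Modulo $C_2$, the vector
$s_{(-2)}s^*$ is a nonzero multiple of $h_{-1}^{R+1}\one$. Thus
$h_{-1}^{R+1}V\subset C_2$.

Fix $c$, and let $\Phi_n$ be the space of linear forms on $V/C_2$, supported
in charge $c$, which vanish on $V^{\le n-1}$. The intersection of the $\Phi_n$
is zero. The class of $\phi\in\Phi_n$ modulo $\Phi_{n+1}$ is determined by the
forms
\[
P\mapsto\phi(h_{-1}^jD^{-N}P\one)\qquad(0\le j\le R,\ \ NR=n-c)
\]
on $A_n/\gb_n$. Their correlation functions are the power series
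\[
\prod_\nu x_\nu^{N\rho_\nu}\cdot
\phi\bigl(h_{-1}^j\,a^{i_1}(x_1)\cdots a^{i_t}(x_t)D^{-N}\one\bigr).
\]
The second factor contains no positive power of any $x_\nu$. So these are
sparse polynomials of degree at most $\rho_\nu(n-c)/R$ in $x_\nu$. Hence
$\Phi_n/\Phi_{n+1}$ is finite dimensional, and by Lemma \ref{lem:zeros} it is
zero for large $n$.
\end{proof}

For the opposite implication we use a theorem of Gaberdiel and Neitzke
\cite{GN}, in the form proved by Li \cite[\S4]{Li2}. Let $V$ be a $\Z$-graded
vertex algebra with degrees bounded below, and let $E$ be a graded complement
of $C_2(V)$. Then $V$ is spanned by the vectors
\begin{equation}\label{GN}
u^1_{(-j_1)}\cdots u^t_{(-j_t)}\one\qquad(u^\nu\in E,\ \ j_1>\dots>j_t\ge1).
\end{equation}
In particular, a lisse vertex algebra is finite dimensional in each degree.

\begin{prop}\label{prop:sqrt}
If $V$ is lisse, there is a constant $K$ such that
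$P\one\in V^{\le K\sqrt n}$ for every dense monomial $P$ of charge $n\ge1$. In
particular $(F_m)$ holds for some $m$.
\end{prop}
\begin{proof}
By \eqref{dense} we have $e(P)\le O(n)$. Choose $N$ so that $D^{-N}P\one$ has
charge between $0$ and $R-1$. Its degree is then at most $e(P)$. A vector
\eqref{GN} has degree at least $t^2/2-O(t)$, so only vectors with
$t=O(\sqrt n)$ are needed to express $D^{-N}P\one$. The space $E$ lies in a
fixed term of the filtration, and the filtration is multiplicative and stable
under $D$. This proves the first statement. If $P$ has many factors, then
$K\sqrt n\le n-1$, and so $P\in\gb$.
\end{proof}

Finally, the Zhu algebra of a lisse vertex algebra is finite dimensional. It
acts on the lowest component of any graded module, and an irreducible module
is determined, up to a shift of degree, by the simple module so obtained (see
\cite[\S2]{DK}, where no conformal vector is assumed). Together with Theorem
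\ref{thm1}, this gives the last statement of Theorem \ref{thm2}.

\subsection{Proof of Theorem \ref{thm3}}
Let $V$ satisfy (V), and let $\omega_R$ be the conformal vector of $V_R$. The
nonnegative modes of $\omega-\omega_R$ kill $e^{\pm\alpha}$, so its field
commutes with $V_R$. Hence $D$ preserves primary vectors and commutes with
$e=L_0-h_0^2/2R$. It follows that $e$ and the degree are bounded below, and
$V$ is lisse.

(i) Let $\bar\ga$ be the kernel of the map $A\to V$, $P\mapsto P\one$. The
derivations $h_m$ and $l_m$ are induced by the operators $h_m$ and
$L_m-\frac{m+1}2h_m$, which kill $\one$. So (R1) holds, and (R2) follows from
Lemma \ref{lem:local}. The homomorphism $V(\bar\ga)\to V$ of Proposition
\ref{prop:univ} is injective on each copy of $W$, and it is onto. Thus
$V=V(\bar\ga)$.

For a subsystem $\ga'\subset\bar\ga$ we have a surjection $V(\ga')\to V$. Any
vector in its kernel is killed by adding one element of $\bar\ga$ to $\ga'$.
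By Theorem \ref{thm2}, $\bar\ga$ satisfies some $(F_m)$, and this involves
finitely many elements of $\bar\ga$. The vector $\omega+\frac12\partial h$ has
$\partial$ and the degree operator as its zeroth and first modes. We can
therefore choose a finitely generated $\ga'$ satisfying $(F_m)$, and a vector
$\omega'\in V(\ga')$ of degree $2$, such that
\[
\omega'_{(0)}u=\partial u,\qquad\omega'_{(1)}u=(\deg u)\,u
\]
for the generators $u=a^i,s^*$. By the commutator formula, these equations
then hold for all homogeneous $u\in V(\ga')$.

The vertex algebra $V(\ga')$ is lisse, so $\omega'$ satisfies a polynomial
equation in its Zhu algebra. If $V''$ is a graded quotient of $V(\ga')$, the
lowest degree of any nonzero graded ideal of $V''$ is a root of this equation.
It is therefore at most some constant $d_0$. The part of $V(\ga')$ of degree
at most $d_0$ is finite dimensional. Enlarge $\ga'$ to a finitely generated
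system $\ga\subset\bar\ga$ such that $V(\ga)\to V$ is injective in these
degrees. Then this map is an isomorphism.

(ii) By \eqref{GN}, $V$ is finitely generated. So it is generated by $V_R$ and
finitely many primary vectors $u^2,\dots,u^q$. Put $a^1=s=e^\alpha$ and
$a^i=D^wu^i$ for $i\ge2$, where $w$ is large. The $\delta_i$ do not depend on
$w$, while $r_i\to\infty$ for $i\ge2$. The vector $a^i_{(j)}a^{i'}$ has
reduced degree $\delta_i+\delta_{i'}-r_ir_{i'}/R-j-1$. So for large $w$ it
vanishes whenever $j\ge0$ and $(i,i')\ne(1,1)$. The field $s(z)$ commutes with
itself. Hence all the fields $a^i(z)$ commute. Since $\delta_1=0$, we may also
assume that $\delta_i\le r_i/2R$ for all $i$.

Let $P$ be dense of charge $n$. Then $e(P)\le n/2R$ by \eqref{dense}. By
Proposition \ref{prop:sqrt}, $P\one$ is a sum of vectors in the spaces
$\cH D^NW_{n'}$ with $n'\le K\sqrt n$ and $NR=n-n'$. Since $e$ is bounded
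below, we only need elements of $\cH$ of degree at most $n/2R+O(1)$. For large
$n$ this is less than $N$. By Lemma \ref{lem:clusters}, $P\in\bar\ga+\gs$. So
$\bar\ga$ satisfies $(F_0)$, and we apply the proof of (i) with $m=0$. \qed

\section{Correlation Functions on Curves}

\subsection{The inverse limit}
We keep the notation of section \ref{sec:corr}, and trivialize $\cL_N$ near
$o$ by $z^{-N}$ times the chosen section of $\cL$. Taylor expansion at $o$
turns a family $\Psi$ into a linear form on $A_{NR}$. By analytic
continuation, $\Psi\in Z_N$ if and only if this form vanishes on $\ga$. Thus
$Z_N$ is a subspace of the dual of $W_{NR}$. By (R2) and \eqref{iota}, the
transpose of $\iota$ gives a map
\[
\iota^*:Z_{N+1}\to Z_N,\qquad
\br{a^{i_1}(x_1)\cdots}_{\iota^*\Psi}=\br{s(o)a^{i_1}(x_1)\cdots}_\Psi .
\]

\begin{lem}\label{lem:lim}
$\cB=\varprojlim Z_N$.
\end{lem}
\begin{proof}
A linear form $\phi$ on the charge zero part of $V$ is the same as a
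compatible sequence of forms $P\mapsto\phi(D^{-N}P)$ on the spaces $W_{NR}$.
Their correlation functions are the power series
\[
\prod_\nu x_\nu^{Nr_{i_\nu}}\cdot
\phi\bigl(a^{i_1}(x_1)\cdots a^{i_t}(x_t)D^{-N}\one\bigr).
\]
The condition $\phi\in\cB$ says that, in each variable separately, these
series lie in the finite dimensional space
$H^0(C,\cL_N^{r_i}\otimes\Omega^{\Delta_i})$. This holds if and only if they
lie in the tensor product of these spaces.
\end{proof}

The next lemma is the standard description of Laughlin states by theta
functions (cf.\ \cite{KZ}).

\begin{lem}\label{lem:theta}
Let $j\ge\max(2g,1)$ and $\deg\cN=R(g-1+j)$. The symmetric sections of
$\cN^{\boxtimes j}(-R\Delta)$ on $C^j$, where $\Delta$ is the sum of the
pairwise diagonals, form a space of dimension $R^g$. If $j\ge2g+m$ and such a
section vanishes for $y_1=\dots=y_m=Q$, where $Q\in C$ is fixed, then it is
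zero.
\end{lem}
\begin{proof}
On the symmetric power $S^jC$, let $\eta$ be the class of the divisors
containing a given point, and let $\Theta$ be the pullback of the theta class.
The discriminant has class $2((g-1+j)\eta-\Theta)$ \cite[Ch.~VIII]{ACGH}. So
our sections are those of a line bundle of class $R\Theta$. The Abel--Jacobi
map is a projective bundle. Hence the line bundle and its sections come from
the Jacobian, which gives the dimension. The divisors containing $mQ$ map onto
the Jacobian, which gives the second statement.
\end{proof}

\subsection{Proof of Theorem \ref{thm4} (i)}
Let $G_j\subset Z_N$ consist of the $\Psi$ with
$\br{s(y_1)\cdots s(y_j)a^{i_1}(x_1)\cdots}_\Psi=0$. Then
$0=G_0\subset G_1\subset\dots\subset G_{N+1}=Z_N$, and $\iota^*$ maps
$G_{j+1}$ into $G_j$. We say that $\Psi$ \emph{has $j$ clusters} if
$\Psi\in G_{j+1}\setminus G_j$. Put $m'=0$ if $m=0$, and $m'=m+2g$ otherwise.

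Let $\Psi$ have $j$ clusters, and choose a nonzero section
\[
\br{s(y_1)\cdots s(y_j)a^{i_1}(x_1)\cdots a^{i_t}(x_t)}_\Psi .
\]
The charges $\rho_\nu=r_{i_\nu}$ have sum $n=(N-j)R$. By (R2), the section
vanishes to order at least $R$ when two of the $y$'s meet, and to order at
least $\rho_\nu$ when one of them meets $x_\nu$. Let $f(y;x)$ be the quotient
by these divisors. For fixed $x$, it is a section as in Lemma
\ref{lem:theta}, with $\cN=\cL_N^R(-\sum\rho_\nu x_\nu)$. For fixed $y$, its
degree in $x_\nu$ is
\begin{equation}\label{degx}
\rho_\nu n/R+(g-1)(\rho_\nu+2\Delta_{i_\nu}).
\end{equation}

\begin{prop}\label{prop:gap}
If $j\ge m'$, then $f$ is sparse in $x$. Consequently $N-j$ is bounded by a
constant independent of $N$.
\end{prop}
\begin{proof}
Suppose that $|B|=b$, and that the order $S$ of $f$ along the $B$-diagonal is
at most $\kappa(B)$. Choose a point $Q$, distinct points $x_\nu\ne Q$
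($\nu\notin B$), and a derivative of order $S$ in the variables $x_\nu$
($\nu\in B$), so that this derivative of $f$ at $Q$ is a nonzero section
$f'(y)$. As the lower derivatives vanish, $f'$ is again a section as in Lemma
\ref{lem:theta}.

The derivative corresponds to a dense monomial $P$ with $b$ factors. By
\eqref{iota}, for general $y_{m+1},\dots,y_j$ the value
$f'(Q,\dots,Q,y_{m+1},\dots,y_j)$ is a nonzero multiple of
\[
\Bigl\langle(\iota^mP)(Q)\,s(y_{m+1})\cdots s(y_j)
\prod_{\nu\notin B}a^{i_\nu}(x_\nu)\Bigr\rangle_\Psi .
\]
This is zero, because $\iota^mP\in\ga+\gs^{m+1}$ and $\Psi\in G_{j+1}$. So
$f'=0$, directly if $m=0$ and by Lemma \ref{lem:theta} if $m>0$. This
contradiction shows that $f$ is sparse. The bound on $N-j=n/R$ now follows
from \eqref{degx} and Lemma \ref{lem:zeros}.
\end{proof}

Let $N$ be large, and let $\Psi\in Z_{N+1}\setminus G_{m'}$. By Proposition
\ref{prop:gap}, it has $j>\max(m',2g)$ clusters. By Lemma \ref{lem:theta},
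$f(o,y_2,\dots,y_j;x)\ne0$. So $\iota^*\Psi$ has $j-1$ clusters, and it does
not lie in $G_{m'}$. Thus the maps $Z_{N+1}/G_{m'}\to Z_N/G_{m'}$ are
injective for large $N$. The spaces are finite dimensional, so these maps are
eventually bijective. Since $(\iota^*)^{m'}$ kills $G_{m'}$, we conclude that
$\varprojlim Z_N\simeq Z_N/G_{m'}$ for large $N$. Now apply Lemma
\ref{lem:lim}. \qed

\subsection{Proof of Theorem \ref{thm4} (ii)}
We trivialize $\cL$ by a square root of $dz$. A conformal block is a linear
form $\phi$ on $V$ such that, for every $v$, the series $\phi(Y(\cdot,z)v)$
extends to a section of the dual of the vertex algebra bundle on $C\setminus o$
\cite[Ch.~9]{FB}. For a Virasoro primary vector $u$ of weight $w$, say that
\emph{$u$ extends} if all the $\phi(Y(u,z)v)\,dz^w$ extend to $C\setminus o$.
For a conformal block all such vectors extend. The residue theorem applied to
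$h$ shows that the block is supported in charge $0$. So it lies in $\cB$.

Conversely, let $\phi\in\cB$. Then the $a^i$ extend, and by Lemma
\ref{lem:lim} so does $s$. Decompose $V$ into irreducible $V_R$-modules. Those
with a vector of charge $0$ are copies of $V_R$, and $\phi$ vanishes on the
others. Consider the linear forms on $V_R$, supported in charge $0$, for which
$s$ extends. By Lemmas \ref{lem:lim} and \ref{lem:theta}, applied to the
single current $s$, they form a space of dimension at most $R^g$. It contains
the $R^g$-dimensional space of conformal blocks of $V_R$, so the two spaces
coincide. Therefore $s^*$ extends.

It remains to pass from the generators $a^i,s^*$ to all of $V$. Let
$u^1,\dots,u^t$ be generators, and let $Q\in C\setminus o$. Choose a function
$F$, regular on $C\setminus o$, with $dF(Q)\ne0$. For large $K$ the series
\[
\prod_{\nu<\nu'}\bigl(F(z_\nu)-F(z_{\nu'})\bigr)^K\,
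\phi\bigl(Y(u^1,z_1)\cdots Y(u^t,z_t)v\bigr)
\]
has poles of bounded order and does not depend on the order of the fields.
Each field can be moved to the left, so the series extends in each variable.
It therefore extends to $(C\setminus o)^t$. Thus the correlation functions of
the generators are rational sections, and near $(Q,\dots,Q)$ they have poles
only on the diagonals. For any $u\in V$ and in any coordinate, $\phi(Y(u,z)v)$
is obtained from them by iterated residues along the diagonals. Use a rational
function which is a coordinate both at $o$ and at $Q$. We find that
$\phi(Y(u,z)v)$ is a rational function, regular at $Q$. So $\phi$ is a
conformal block. \qed

\section{Examples}

\subsection{Virasoro minimal series}
Let $3\le p<p'$ be coprime, and put $r=(p-2)(p'-2)$. The module $M_{p-1,1}$ of
the series $M(p,p')$ is a simple current of order two. Its primary field
$\psi$ has weight $r/4$. Let $V'_{2r}$ be the $V_{2r}$-module generated by
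$e^{\alpha/2}$. The space
\[
V^{p,p'}=(M_{1,1}\otimes V_{2r})\oplus(M_{p-1,1}\otimes V'_{2r})
\]
is an extension by a simple current of order two and of weight $r/2$. Such an
extension is a vertex algebra or a vertex superalgebra \cite{CKL}, and it is
$C_2$-cofinite \cite{ABD}.

Put $a=\psi\otimes e^{\alpha/2}$, a primary vector of charge $r$ and degree
$0$. Vectors of charge $2r$ have weight at least $r$, with equality only for
multiples of $e^\alpha$. The two point function of $\psi$ is nonzero. Hence
$a_{(j)}a=0$ for $j\ge0$, and we can normalize $\psi$ so that
$a_{(-1)}a=e^\alpha$. In particular $a$ is even, and $a(z)$ is commutative.
The Virasoro field occurs in the product $\psi(z)\psi(w)$, so $a$ and $V_{2r}$
generate $V^{p,p'}$. For $p=3$ this is the algebra of \cite{FJM}.

\begin{cor}
There is a finitely generated system $\ga$ for one current, with cluster
$a^2$ and containing the relations $a(z)^2\partial^ja(z)=0$ $(j<r)$, such that
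$V(\ga)=V^{p,p'}$. It has finitely many irreducible representations with
$a(z)^2\ne0$, and each has a basis of semi-infinite monomials. If $r$ is even,
their number is $r(p-1)(p'-1)/4$, and for $\cL^2=\Omega$
\[
\dim\cB=\Bigl(\frac r4\Bigr)^gN_g(p)N_g(p'),\qquad
N_g(p)=\sum_{i=1}^{p-1}\Bigl(\frac2p\sin^2\frac{\pi i}p\Bigr)^{1-g}.
\]
\end{cor}
\begin{proof}
The first two statements follow from Theorems \ref{thm1}--\ref{thm3}. Let $r$
be even. Then $V^{p,p'}$ is strongly rational, and its irreducible modules
correspond to the orbits of the simple current on the irreducible
$M_{1,1}\otimes V_{2r}$-modules which are local with respect to it
\cite{Ya}. Each of the $(p-1)(p'-1)/2$ Virasoro modules $M_{i,j}$ can be
paired with $r$ lattice modules, and every orbit has two elements. The
corresponding entry of the modular matrix satisfies
\[
S_{0\bullet}^2=\frac2r\cdot\frac8{pp'}\,
\sin^2\frac{\pi ip'}{p}\,\sin^2\frac{\pi jp}{p'} .
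\]
Now apply Theorem \ref{thm4} (ii) and the Verlinde formula.
\end{proof}

For $p=3$, the cubic relations of \cite{FJM} satisfy $(F_0)$. Indeed, by
Propositions 4.2 and 4.4 of that paper, the correlation functions in $b$
variables which vanish for $x_1=x_2$ are the products of
$\prod_{\nu<\nu'}(x_\nu-x_{\nu'})^2$ with those for $p'-3$. By the monomial
basis found there, for even $b$ their degree is at least
$b(b-1)+(p'-5)b(b-2)/4$. This exceeds $\kappa=(p'-2)b(b-1)/4$ as soon as
$b>p'-4$. So $Z_N\simeq\cB$ for large $N$, on every curve.

For $p\ge4$ we do not know whether the relations of the single current $a$
satisfy $(F_0)$. Those of the two currents $e^\alpha$ and $D^wa$ do so for
large $w$, by the proof of Theorem \ref{thm3} (ii).

\subsection{The system \eqref{hard}}
The relations \eqref{hard} and their derivatives span all cubic monomials of
degree at most $3$. They generate a system $\ga$ with $s=a_0^2$ and $r=4$, to
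which Theorem \ref{thm1} applies.

\begin{prop}
This system has infinitely many irreducible representations with
$a(z)^2\neq0$, even up to rescaling $D$ and shifting the degree. In particular
it satisfies no $(F_m)$.
\end{prop}
\begin{proof}
Let $J(z)$ be a Heisenberg field with $J(z)J(w)\sim(z-w)^{-2}$, and let
$(\beta,\beta)=2$. The current $a(z)=J(z)Y(e^\beta,z)$ is commutative, and
$a^2=e^{2\beta}$. By Wick's theorem, $a(x_1)a(x_2)a(x_3)$ vanishes to order
$4$ at $x_1=x_2=x_3$, so \eqref{hard} holds. By Proposition \ref{prop:univ},
$V(\ga)$ acts on the tensor product of $V_2$ with the Fock module on which
$J_0=\lambda$. The field $\frac12{:}J(z)^2{:}$ comes from $V(\ga)$, as one
sees from the product $a(z)a(w)$. Its zero mode has spectrum in
$\lambda^2/2+\Z$. So different classes of $\lambda^2/2$ in $\C/\Z$ give
different irreducible subquotients.
\end{proof}

\end{document}
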